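\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ModB}{\mathrm{Mod}_{\mathcal{B}}}
\newcommand{\TLJ}{\mathcal{T}\!\mathcal{L}\mathcal{J}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}[1]{\underline{#1}}

\title{A short proof of the realization of the braided\\ Temperley--Lieb--Jones categories as Hilbert C*-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

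\begin{abstract}
Aaserud and Evans made the right Hilbert modules over a C*-algebra $\B$ of dilute Temperley--Lieb diagrams into a braided C*-tensor category, and proved that the modules with a finite orthonormal basis form a copy of $\TLJ(\delta)$. We give a short proof of both statements, for the same structure maps. It rests on a product of homogeneous vectors, in terms of which the associator just moves parentheses. The coherence identities can then be read off, and no braid diagram is needed to verify them.
\end{abstract}

\section{Introduction}

In this paper, we reprove the theorem of Aaserud and Evans \cite[Theorem 5.3]{AE} that realizes the Temperley--Lieb--Jones category $\TLJ(\delta)$, for $\delta\in\{2\cos(\pi/(k+2)):k=1,2,\ldots\}\cup\{2\}$, as a braided C*-tensor category of right Hilbert C*-modules. We take our definitions from \cite{AE}, but use none of the results proved there.

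\subsection{Background}

The category $\TLJ(\delta)$ is built from the algebras of Temperley--Lieb \cite{TL} and Jones \cite{J}, and its braiding comes from Kauffman's crossing \cite{Kau}. Building on work of Erlijman--Wenzl \cite{EW}, Hartglass--Penneys \cite{HP} and Yuan \cite{Yuan}, Aaserud and Evans associate to it a C*-algebra $\B$ and a *-homomorphism $\Phi\colon\B\otimes\B\to\B$ that interleaves diagrams. The map $\Phi$ induces the fusion product on $K_0(\B)$, and their theorem lifts this product to a tensor product of modules.

\subsection{Motivation}

Interleaving is not associative, so the structure maps in \cite{AE} are defined by infinite braids. The pentagon, triangle and hexagon identities, as well as the monoidality and braidedness of the equivalence, are then each reduced to a separate comparison of braid diagrams.

We avoid these comparisons by undoing the interleaving once, at the start. This gives a product $\xi\cdot\eta\in M\otimes N$ of suitable vectors $\xi\in M$ and $\eta\in N$ that satisfies
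\[
\ip{\xi\cdot\eta}{\xi'\cdot\eta'}=\ip{\xi}{\xi'}\otimes\ip{\eta}{\eta'},
\]
where the right hand side is a tensor product of morphisms in $\TLJ(\delta)$. Since that category is strict, $(\xi\cdot\eta)\cdot\zeta\mapsto\xi\cdot(\eta\cdot\zeta)$ preserves inner products. It is therefore a unitary, and it visibly satisfies the pentagon identity. The other structure maps and the equivalence are obtained in the same way. Diagrams are needed only to recognize our maps as those of \cite{AE}.

\subsection{Related work}

The closest work is of course \cite{AE}. The idea behind our argument is that of Day convolution \cite{Day}: we treat a Hilbert $\B$-module as a module over a C*-category (cf.\ \cite{Mit}), and our equivalence is a Yoneda functor. Unitary versions of Day's tensor product appear in the ind-categories of Neshveyev--Yamashita \cite{NY} and in the category $\mathsf{Hilb}(\C)$ of Jones--Penneys \cite[section 2.6]{JP}. Antoun and Voigt \cite[sections 2 and 5]{AV} show that singly generated countably additive C*-categories are categories of Hilbert modules, and they extend tensor structures to ind-categories. Such results suggest transporting a tensor structure to Hilbert $\B$-modules, after which it would remain to compare it with the explicit one in \cite{AE}. We work directly with the latter and need none of this theory. Finally, the formulas in Lemma \ref{lem:braids} have the shape of those for self-similar objects $S\cong S\otimes S$ studied by Hines \cite{Hines}.

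\subsection{Structure of the paper}

Section \ref{sec:prelim} collects standard facts, and section \ref{sec:B} recalls the definitions of $\B$, $\Phi$ and the braid operators. In section \ref{sec:Mod}, we introduce the product of vectors (Lemma \ref{lem:product}, the key step), construct the braided tensor structure and identify it with that of \cite{AE}. The equivalence is proved in section \ref{sec:F} (Theorem \ref{thm}). Section \ref{sec:remarks} records what else the argument gives.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert C*-modules}

We refer to \cite{Lance} for right Hilbert C*-modules, and in particular to its Chapter 4 for the exterior tensor product $\boxtimes$ and the interior tensor product. A Hilbert $B$-module is also a module over the multiplier algebra of $B$, via $(\xi b)T=\xi(bT)$. A family $(\xi_i)$ \emph{generates} $M$ if the vectors $\xi_ib$ with $b\in B$ span a dense subspace. A bounded module map is determined by its values on such a family. A \emph{finite orthonormal basis} is a finite family $(\xi_j)$ of mutually orthogonal vectors such that each $\ip{\xi_j}{\xi_j}$ is a projection and $\eta=\sum_j\xi_j\ip{\xi_j}{\eta}$ for all $\eta\in M$.

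\begin{fact}\label{fact:gram}
If $(\xi_i)$ generates $M$, $(\eta_i)$ generates $N$ and $\ip{\xi_i}{\xi_j}=\ip{\eta_i}{\eta_j}$ for all $i,j$, then there is a unique unitary $M\to N$ with $\xi_i\mapsto\eta_i$ for all $i$.
\end{fact}

Indeed, $\sum\xi_ib_i\mapsto\sum\eta_ib_i$ preserves inner products, so it is well defined and extends to a unitary. An approximate unit shows that it maps $\xi_i$ to $\eta_i$.

\subsection{The Temperley--Lieb--Jones categories}\label{sec:TLJ}

Fix $\delta$ as above and put $\C=\TLJ(\delta)$. This is a strict, semisimple C*-tensor category (in the sense of \cite[Definition 2.1.1]{NT}) with a unitary braiding $\sigma^{\mathrm{TL}}$. In particular, it has subobjects, finite direct sums, a simple unit $\one$ and finite-dimensional morphism spaces. Let $\pi$ be the single strand, and write $\pi^n=\pi^{\otimes n}$ and $c_{m,n}=\sigma^{\mathrm{TL}}_{\pi^m,\pi^n}$. We often denote identity morphisms by $1$. The hexagon identities in $\C$ give
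\begin{equation}\label{eq:hex}
c_{l,m+n}=(1\otimes c_{l,n})(c_{l,m}\otimes1),\qquad
c_{m+n,l}^*=(1\otimes c_{n,l}^*)(c_{m,l}^*\otimes1).
\end{equation}
By definition, an object $\rho$ of $\C$ is a formal finite sum of projections $P_j\in\End(\pi^{n_j})$. Viewing $P_j$ as a morphism into the $j$'th summand, we obtain partial isometries
\begin{equation}\label{eq:gen}
f_j\colon\pi^{n_j}\to\rho\quad\text{with}\quad f_i^*f_j=0\ \ (i\neq j),\qquad \sum_jf_jf_j^*=\id_\rho.
\end{equation}
No other property of $\C$ will be used.

\subsection{Layered braids}

The braiding represents Artin's braid group on $n$ strands by unitaries in $\End(\pi^n)$ (cf.\ \cite{Kassel}), and we identify a braid with its image. As in \cite{AE}, the first $m$ strands of the source pass over the other $n$ in $c_{m,n}$. Suppose that the strands of a braid diagram are colored from an ordered list of colors. We call the diagram \emph{layered} if strands of equal color never cross and the earlier color is on top at every crossing.

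\begin{fact}\label{fact:layer}
Two layered diagrams with the same colored end points represent the same braid.
\end{fact}

To see this, place the colors in parallel planes, in order, and view each strand as the graph of a function on $[0,1]$. Linear interpolation between the two diagrams keeps every strand in its plane and preserves the order of the strands within each plane. It is therefore an isotopy.

\section{On the C*-algebra $\B$ and the *-homomorphism $\Phi$}\label{sec:B}

This section recalls the constructions of \cite{AE}. We encode a sequence of empty and non-empty nodes by the finite set $x\subset\{1,2,\ldots\}$ of its non-empty nodes, and call $x$ a \emph{pattern}. Put $o(x)=\pi^{|x|}$ and $\ul n=\{1,\ldots,n\}$.

\subsection{Definition of $\B$}

Let $\mathcal S$ be a set of representatives of the simple objects. For an object $\rho$, consider the finite-dimensional Hilbert space $H_\rho=\bigoplus_{s\in\mathcal S}\Hom(s,\rho)$, where $\ip{\xi}{\eta}\id_s=\xi^*\eta$ on the summand $s$. Morphisms act on these spaces by composition. This action respects adjoints, and it is faithful by semisimplicity.

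Put $H=\bigoplus_xH_{o(x)}$. For $a\colon o(y)\to o(x)$, let $L_{x,y}(a)$ be the operator on $H$ that maps the summand $y$ to the summand $x$ by $a$ and vanishes on the other summands. Then
\[
L_{x,y}(a)^*=L_{y,x}(a^*),\qquad L_{x,y}(a)L_{z,w}(b)=\delta_{y,z}L_{x,w}(ab),
\]
and $\B$ is the closed span of these operators. Put $p_x=L_{x,x}(1)$. The projections $e_k=\sum_{x\subset\ul k}p_x$ form an approximate unit for $\B$. The space $L_{x,y}(\Hom(o(y),o(x)))$ is finite-dimensional and dense in $p_x\B p_y$, hence equal to it. Writing $p_n=p_{\ul n}$, we may therefore make the identification
\begin{equation}\label{eq:corner}
p_n\B p_m=\Hom(\pi^m,\pi^n).
\end{equation}
In particular, $p_0=\id_\one$ is the empty diagram, which is called $p_*$ in \cite{AE}.

\subsection{Definition of $\Phi$}

The interleaving of two patterns is $x\star y=(2x-1)\cup2y$. Let
\[
u_{x,y}\colon o(x)\otimes o(y)\longrightarrow o(x\star y)
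\]
be the layered braid that moves the strands of $x$ to the nodes $2x-1$ and those of $y$ to the nodes $2y$, with $x$ over $y$. These braids are the terms of the unitaries $U_n$ in \cite[section 3.3]{AE}. In order to reserve $a\otimes b$ for morphisms, we write $\Phi(a,b)$ for the value of $\Phi$ on an elementary tensor. The definition is
\begin{equation}\label{eq:Phi}
\Phi\big(L_{x,x'}(a),L_{y,y'}(b)\big)=L_{x\star y,\,x'\star y'}\big(u_{x,y}(a\otimes b)u_{x',y'}^*\big).
\end{equation}
Since $x\star y$ determines $(x,y)$ and each $u_{x,y}$ is unitary, this defines a *-homomorphism on each of the finite-dimensional C*-algebras $e_k\B e_k\otimes e_k\B e_k$. It is thus contractive on their union and extends to $\Phi\colon\B\otimes\B\to\B$.

\subsection{Diagrammatic operators}

The operators attached to the infinite diagrams of \cite[sections 4.2 and 4.3]{AE} are the strong sums
\begin{align*}
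V&=\sum_{x,y,z}L_{x\star(y\star z),\,(x\star y)\star z}(v_{x,y,z}),&
W^\ell&=\sum_xL_{x,\,\emptyset\star x}(1),\\
U&=\sum_{x,y}L_{y\star x,\,x\star y}(\tau_{x,y}),&
W^r&=\sum_xL_{x,\,x\star\emptyset}(1).
\end{align*}
Here $v_{x,y,z}$ is the layered braid from $(x\star y)\star z$ to $x\star(y\star z)$ with $x$ over $y$ over $z$. The braid $\tau_{x,y}$ is a composite of two layered braids. The first goes from $x\star y$ to $o(y)\otimes o(x)$ with $x$ over $y$, and the second is $u_{y,x}$. Each of the four operators maps summands of $H$ to distinct summands by unitary morphisms (or vanishes on them), and so is a multiplier of $\B$.

The following lemma is our only diagrammatic argument.

\begin{lem}\label{lem:braids}
For all patterns $x$, $y$ and $z$,
\[
v_{x,y,z}=u_{x,y\star z}(1\otimes u_{y,z})(u_{x,y}^*\otimes1)u_{x\star y,z}^*,\qquad
\tau_{x,y}=u_{y,x}\,c_{|x|,|y|}\,u_{x,y}^*.
\]
\end{lem}

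\begin{proof}
In the first product, every factor is layered with $x$ over $y$ over $z$. Hence so is the product, which goes from $(x\star y)\star z$ to $x\star(y\star z)$. Likewise, $c_{|x|,|y|}u_{x,y}^*$ is layered with $x$ over $y$ and goes from $x\star y$ to $o(y)\otimes o(x)$. Now apply Fact \ref{fact:layer}.
\end{proof}

\section{On the braided C*-tensor category $\ModB$}\label{sec:Mod}

Let $\ModB$ be the C*-category of right Hilbert $\B$-modules and adjointable maps. It has subobjects and finite direct sums. The tensor product of \cite{AE} is the bilinear *-preserving bifunctor
\[
M\otimes N=(M\boxtimes N)\otimes_\Phi\B,\qquad (S\otimes T)(\xi\otimes\eta\otimes b)=S\xi\otimes T\eta\otimes b.
\]
For $\xi\in M$ and $\eta\in N$, put $\xi\odot\eta=\lim_k\xi\otimes\eta\otimes e_k$. The sequence is Cauchy because $\Phi(\ip\xi\xi,\ip\eta\eta)$ lies in $\B$. The definition of $M\otimes N$ gives $\xi\otimes\eta\otimes b=(\xi\odot\eta)b$ and
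\begin{equation}\label{eq:odot}
\ip{\xi\odot\eta}{\xi'\odot\eta'}=\Phi(\ip\xi{\xi'},\ip\eta{\eta'}),\qquad
(\xi a)\odot(\eta b)=(\xi\odot\eta)\Phi(a,b).
\end{equation}

\subsection{A product of homogeneous vectors}

A vector in $Mp_n$ will be called \emph{homogeneous of degree $n$}. By \eqref{eq:corner}, the inner product of two homogeneous vectors is a morphism in $\C$, and morphisms $\pi^m\to\pi^n$ act on $Mp_n$ from the right. Homogeneous vectors generate $M$, because
\begin{equation}\label{eq:dense}
\xi=\lim_k\sum_{x\subset\ul k}\big(\xi L_{x,\ul{|x|}}(1)\big)\,L_{\ul{|x|},x}(1)\qquad(\xi\in M).
\end{equation}
For $\xi\in Mp_m$ and $\eta\in Np_n$, we define a vector of degree $m+n$ in $M\otimes N$ by
\[
\xi\cdot\eta=(\xi\odot\eta)\,t_{m,n},\qquad\text{where}\quad t_{m,n}=L_{\ul m\star\ul n,\,\ul{m+n}}(u_{\ul m,\ul n}).
\]

\begin{lem}\label{lem:product}
Let $\xi,\xi'\in M$ and $\eta,\eta'\in N$ have degrees $m,m'$ and $n,n'$, respectively.
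\begin{itemize}
\item[(a)] $\ip{\xi\cdot\eta}{\xi'\cdot\eta'}=\ip\xi{\xi'}\otimes\ip\eta{\eta'}$.
\item[(b)] $(\xi a)\cdot(\eta b)=(\xi\cdot\eta)(a\otimes b)$ for $a\colon\pi^{m'}\to\pi^m$ and $b\colon\pi^{n'}\to\pi^n$.
\item[(c)] $(S\otimes T)(\xi\cdot\eta)=S\xi\cdot T\eta$ for adjointable maps $S$ on $M$ and $T$ on $N$ (with any codomains).
\item[(d)] If two families of homogeneous vectors generate $M$ and $N$, then their products generate $M\otimes N$.
\end{itemize}
\end{lem}

\begin{proof}
We have $t_{m,n}^*t_{m,n}=p_{m+n}$. For $a$ and $b$ as in (b), equation \eqref{eq:Phi} reads
\[
\Phi(a,b)=t_{m,n}(a\otimes b)t_{m',n'}^*.
\]
Inserting this into \eqref{eq:odot} gives (a) and (b), while (c) holds by definition. Moreover,
\begin{equation}\label{eq:back}
\xi\odot\eta=(\xi\odot\eta)\Phi(p_m,p_n)=(\xi\cdot\eta)t_{m,n}^*.
\end{equation}
Thus $\xi a\otimes\eta b\otimes d=(\xi\cdot\eta)t_{m,n}^*\Phi(a,b)d$ for all $a,b,d\in\B$, which proves (d).
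\end{proof}

\subsection{Associators, unit constraints and braiding}

\begin{lem}\label{lem:structure}
There are unique natural unitaries
\begin{align*}
\alpha&\colon(M\otimes N)\otimes K\to M\otimes(N\otimes K),&(\xi\cdot\eta)\cdot\zeta&\mapsto\xi\cdot(\eta\cdot\zeta),\\
\Psi^\ell&\colon p_0\B\otimes M\to M,&p_0\cdot\xi&\mapsto\xi,\\
\Psi^r&\colon M\otimes p_0\B\to M,&\xi\cdot p_0&\mapsto\xi,\\
\sigma&\colon M\otimes N\to N\otimes M,&\xi\cdot\eta&\mapsto(\eta\cdot\xi)c_{m,n},
\end{align*}
where $\xi,\eta,\zeta$ run through all homogeneous vectors and $m,n$ are the degrees of $\xi,\eta$. They make $\ModB$ a braided C*-tensor category with tensor unit $p_0\B$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:product} throughout. In each line, the vectors on either side of the arrow generate their module, by (d) and the unitarity of $c_{m,n}$. By (a), the two sides have the same inner products. For the first three lines this is the strictness of $\C$, and for the last it is the naturality of $\sigma^{\mathrm{TL}}$:
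\[
c_{m,n}^*\big(\ip\eta{\eta'}\otimes\ip\xi{\xi'}\big)c_{m',n'}=\ip\xi{\xi'}\otimes\ip\eta{\eta'}.
\]
So the unitaries exist by Fact \ref{fact:gram}, and they are natural by (c). By (d), the axioms may be checked on iterated products.

\emph{Pentagon.} Both sides map $((\xi\cdot\eta)\cdot\zeta)\cdot\omega$ to $\xi\cdot(\eta\cdot(\zeta\cdot\omega))$.

\emph{Unit.} Both sides of the triangle identity map $(\xi\cdot p_0)\cdot\eta$ to $\xi\cdot\eta$, and both unit constraints map $p_0\cdot p_0$ to $p_0$. The unit is simple because $\End(p_0\B)\cong p_0\B p_0=\End(\one)=\mathbb C$.

\emph{Hexagons.} Let $\xi,\eta,\zeta$ have degrees $l,m,n$. Using (b), we find that
\begin{align*}
\alpha\,\sigma\,\alpha&\colon\ (\xi\cdot\eta)\cdot\zeta\longmapsto(\eta\cdot(\zeta\cdot\xi))\,c_{l,m+n},\\
(\id\otimes\sigma)\,\alpha\,(\sigma\otimes\id)&\colon\ (\xi\cdot\eta)\cdot\zeta\longmapsto(\eta\cdot(\zeta\cdot\xi))\,(1\otimes c_{l,n})(c_{l,m}\otimes1).
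\end{align*}
These agree by the first identity in \eqref{eq:hex}. The other hexagon has $\sigma^*$ in place of $\sigma$. This replaces each $c_{i,j}$ above by $c_{j,i}^*$, and the second identity in \eqref{eq:hex} applies.
\end{proof}

\subsection{Comparison with the structure maps of Aaserud and Evans}

In \cite[sections 4.2 and 4.3]{AE}, the structure maps are specified on elementary tensors by
\begin{equation}\label{eq:AE}
\begin{aligned}
\alpha(\xi\otimes\eta a\otimes b\otimes\zeta cd\otimes e)&=\xi\otimes\eta\otimes\zeta\otimes\Phi(a,c)\otimes V\Phi(b,d)e,\\
\Psi^\ell(p_0a\otimes\xi b\otimes e)&=\xi W^\ell\Phi(p_0a,b)e,\\
\Psi^r(\xi a\otimes p_0b\otimes e)&=\xi W^r\Phi(a,p_0b)e,\\
\sigma(\xi\otimes\eta\otimes e)&=\eta\otimes\xi\otimes Ue,
\end{aligned}
\end{equation}
for arbitrary vectors $\xi,\eta,\zeta$ and $a,b,c,d,e\in\B$.

\begin{lem}\label{lem:compare}
The unitaries of Lemma \ref{lem:structure} satisfy \eqref{eq:AE}.
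\end{lem}

\begin{proof}
By \eqref{eq:odot}, the first line of \eqref{eq:AE} asks that $\alpha$ map $((\xi\odot\eta a)\odot\zeta c)\Phi(b,d)e$ to $(\xi\odot(\eta a\odot\zeta c))V\Phi(b,d)e$. Rewriting the other lines in the same way, we see that it suffices to prove
\begin{equation}\label{eq:short}
\begin{aligned}
\alpha((\xi\odot\eta)\odot\zeta)&=(\xi\odot(\eta\odot\zeta))V,&\qquad\Psi^\ell(p_0\odot\xi)&=\xi W^\ell,\\
\sigma(\xi\odot\eta)&=(\eta\odot\xi)U,&\Psi^r(\xi\odot p_0)&=\xi W^r.
\end{aligned}
\end{equation}
Given $\xi$ of degree $m$, a pattern $x$ with $|x|=m$ and $a\in\End(\pi^m)$, put $\xi[a]_x=\xi L_{\ul m,x}(a)$ and $\xi_x=\xi[1]_x$. By \eqref{eq:dense}, the vectors $\xi_x$ span a dense subspace, so we need only check \eqref{eq:short} on these. Equations \eqref{eq:Phi}, \eqref{eq:odot} and \eqref{eq:back} give
\[
\xi[a]_x\odot\eta[b]_y=(\xi\cdot\eta)\big[(a\otimes b)u_{x,y}^*\big]_{x\star y}.
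\]
Consequently,
\begin{align*}
\alpha((\xi_x\odot\eta_y)\odot\zeta_z)&=(\xi\cdot(\eta\cdot\zeta))\big[(u_{x,y}^*\otimes1)u_{x\star y,z}^*\big]_{(x\star y)\star z},\\
(\xi_x\odot(\eta_y\odot\zeta_z))V&=(\xi\cdot(\eta\cdot\zeta))\big[(1\otimes u_{y,z}^*)u_{x,y\star z}^*v_{x,y,z}\big]_{(x\star y)\star z},
\end{align*}
and
\[
\sigma(\xi_x\odot\eta_y)=(\eta\cdot\xi)\big[c_{|x|,|y|}u_{x,y}^*\big]_{x\star y},\qquad
(\eta_y\odot\xi_x)U=(\eta\cdot\xi)\big[u_{y,x}^*\tau_{x,y}\big]_{x\star y}.
\]
Both pairs agree by Lemma \ref{lem:braids}. Finally, $u_{\emptyset,x}=u_{x,\emptyset}=1$, so $\Psi^\ell(p_0\odot\xi_x)=\xi_{\emptyset\star x}=\xi_xW^\ell$ and $\Psi^r(\xi_x\odot p_0)=\xi_{x\star\emptyset}=\xi_xW^r$.
\end{proof}

\section{Realizing $\TLJ(\delta)$ as right Hilbert $\B$-modules}\label{sec:F}

\subsection{A braided monoidal *-functor}

Let $\rho$ be an object of $\C$. For $f\colon o(x)\to\rho$, let $L_x(f)\colon H\to H_\rho$ act by $f$ on the summand $x$ and vanish on the others. Denote by $F(\rho)$ the closed span of these operators. Since
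\[
L_x(f)^*L_y(g)=L_{x,y}(f^*g),\qquad L_x(f)L_{y,z}(a)=\delta_{x,y}L_z(fa),
\]
it is a Hilbert $\B$-module with $\ip ST=S^*T$. Letting morphisms act by composition on the left, we obtain a *-functor $F\colon\C\to\ModB$. Viewing $H_{o(x)}$ as a summand of $H$, we have $F(o(x))=p_x\B$, and in particular $F(\one)=p_0\B$. As in \eqref{eq:corner}, we identify
\[
F(\rho)p_n=\Hom(\pi^n,\rho).
\]
Thus the homogeneous vectors in $F(\rho)$ are morphisms, with $\ip fg=f^*g$. The morphisms $f_j$ in \eqref{eq:gen} form a finite orthonormal basis for $F(\rho)$.

\begin{lem}\label{lem:J}
There are natural unitaries $J_{\rho,\nu}\colon F(\rho)\otimes F(\nu)\to F(\rho\otimes\nu)$ with $J(f\cdot g)=f\otimes g$ for all homogeneous $f$ and $g$. They make $F$ a braided monoidal *-functor.
\end{lem}

\begin{proof}
The vectors $f\cdot g$ generate the domain and have the same inner products as the vectors $f\otimes g$, by Lemma \ref{lem:product}. The latter generate the codomain, because $\sum_{i,j}(f_i\otimes g_j)(f_i\otimes g_j)^*=\id$ when $(f_i)$ and $(g_j)$ are as in \eqref{eq:gen}. So $J$ exists by Fact \ref{fact:gram}, and it is natural by Lemma \ref{lem:product}(c).

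Both $J(\id\otimes J)\alpha$ and $J(J\otimes\id)$ map $(f\cdot g)\cdot h$ to $f\otimes g\otimes h$. Next, $J(p_0\cdot f)=f=J(f\cdot p_0)$, which means that $J_{\one,\rho}=\Psi^\ell$ and $J_{\rho,\one}=\Psi^r$. Finally, if $f$ and $g$ have degrees $m$ and $n$, then
\[
F(\sigma^{\mathrm{TL}}_{\rho,\nu})J(f\cdot g)=\sigma^{\mathrm{TL}}_{\rho,\nu}(f\otimes g)=(g\otimes f)c_{m,n}=J\sigma(f\cdot g).\qedhere
\]
\end{proof}

\subsection{$\TLJ(\delta)$ and $\ModB^f$ are equivalent}

Let $\ModB^f$ be the full subcategory of modules that have a finite orthonormal basis.

\begin{lem}\label{lem:equiv}
The functor $F$ is fully faithful. A module belongs to $\ModB^f$ if and only if it is unitarily isomorphic to some $F(\rho)$.
\end{lem}

\begin{proof}
Choose $(f_j)$ for $\rho$ as in \eqref{eq:gen}. A morphism $a\colon\rho\to\nu$ equals $\sum_j(F(a)f_j)f_j^*$, so $F$ is faithful. Given an adjointable map $T\colon F(\rho)\to F(\nu)$, each $Tf_j$ lies in $\Hom(\pi^{n_j},\nu)$, and we may put $a=\sum_j(Tf_j)f_j^*$. Then $af_i=\sum_jT(f_j\ip{f_j}{f_i})=Tf_i$ for all $i$, whence $F(a)=T$.

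We have seen that $F(\rho)$ belongs to $\ModB^f$. Conversely, if $(\xi_j)$ is a finite orthonormal basis for $M$, then $M\cong\bigoplus_j\ip{\xi_j}{\xi_j}\B$ by Fact \ref{fact:gram}. As *-functors preserve finite direct sums, we may assume that $M=q\B$ for a projection $q\in\B$. Choose $k$ with $\|q-qe_kq\|<1$. Then $qe_kq$ is positive and invertible in $q\B q$, and $r=e_k(qe_kq)^{-1/2}$ satisfies $r^*r=q$. Left multiplication by $r$ is an adjointable isometry from $q\B$ into
\[
e_k\B=\bigoplus_{x\subset\ul k}p_x\B\cong F(\rho),\qquad\text{where}\quad\rho=\bigoplus_{x\subset\ul k}o(x).
\]
By the first paragraph, its range projection is $F(P)$ for a projection $P\in\End(\rho)$. Write $P=ww^*$ for an isometry $w\colon\nu\to\rho$. Then $q\B$ and $F(\nu)$ are both unitarily isomorphic to the range of $F(P)$.
\end{proof}

\begin{thm}[Aaserud--Evans]\label{thm}
Let $\delta\in\{2\cos(\pi/(k+2)):k=1,2,\ldots\}\cup\{2\}$. The formulas \eqref{eq:AE} define unitaries that make $\ModB$ a braided C*-tensor category, and $\ModB^f$ is a braided C*-tensor subcategory. The functor $F\colon\TLJ(\delta)\to\ModB^f$ is an equivalence of braided C*-tensor categories.
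\end{thm}

\begin{proof}
The assertion about $\ModB$ is Lemmas \ref{lem:structure} and \ref{lem:compare}. By Lemmas \ref{lem:J} and \ref{lem:equiv}, $F$ is a fully faithful braided monoidal *-functor whose essential image is $\ModB^f$. Hence $\ModB^f$ contains the unit and is closed under tensor products, finite direct sums and subobjects, and $F$ is an equivalence onto it.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{rem}
The proof also covers the generalization indicated in \cite[Remark 5.6]{AE}. Let $\C$ be a finitely generated rigid braided C*-tensor category. Such a category is semisimple, and we may take it to be strict and to have a zero object. Let $\pi$ be the direct sum of the generators. Given $\rho$, choose isometries $w_j\colon s_j\to\rho$ that decompose it into simple objects, and isometries $v_j\colon s_j\to\pi^{n_j}$. Then $f_j=w_jv_j^*$ satisfy \eqref{eq:gen}, so $\C$ has all the properties listed in section \ref{sec:TLJ}.
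\end{rem}

\begin{rem}
Outside of Lemmas \ref{lem:braids} and \ref{lem:compare}, we used only that the morphisms $u_{x,y}$ are unitary. Since $o(x)\otimes o(y)=o(x\star y)$, one may as well take $u_{x,y}=1$ in \eqref{eq:Phi}, and then no braiding is needed to define the tensor product. Omitting all statements about $\sigma$, the same proof gives an equivalence of C*-tensor categories $\C\simeq\ModB^f$ for every strict semisimple $\C$ with an object $\pi$ satisfying \eqref{eq:gen}. This applies to $\TLJ(\delta)$ with $\delta>2$, and it provides examples for the question in \cite[section 6]{AE} about categories without a unitary braiding.
\end{rem}

\end{document}
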